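\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{uThm}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alg}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ld}{\operatorname{lin.d.}}
\newcommand{\trd}{\operatorname{tr.d.}}
\newcommand{\spank}{\operatorname{span}}

\begin{document}

\title{Natural models of theories of green points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caycedo and Zilber showed, under hypotheses of Schanuel type, that certain explicit
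subgroups of $\C^*$ and of elliptic curves give models of the theories of green
points. We prove their theorem by one short argument covering both cases.
Existential closedness is deduced from the fact that the sum of a rotund variety and
its complex conjugate is Zariski dense. This replaces the use of Ax's theorem, the
countable closure property and o-minimality.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Caycedo and Zilber \cite{CZ} on
complex models of the theories of green points. These $\omega$-stable theories, due to
Poizat \cite{Poizat} and Caycedo \cite{Cay}, describe the multiplicative group or an
elliptic curve together with a generic divisible subgroup.

Fix a real number $\beta\neq 0$, and put $\eps=1+\beta i$ and $K=\Q(\beta i)$. The
result has a multiplicative and an elliptic form. We give both in outline here; the
full statement is Theorem~\ref{thm:main}, and the conjectures SC$_K$ and wESC$_K$ are
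recalled in Section~\ref{sec:prelim}.

\begin{uThm}[Caycedo--Zilber]
Suppose that SC$_K$ holds and that $Q\neq 0$ is a divisible subgroup of $\R$ of finite
rank. After naming suitable constants, $(\C^*,\exp(\eps\R+Q))$ becomes a model of a
theory of green points. Hence it is $\omega$-stable.
\end{uThm}

\begin{uThm}[Caycedo--Zilber]
Suppose that $\Alg$ is a complex elliptic curve without complex multiplication, whose
period lattice is stable under conjugation and meets $\eps\R$ only in $0$. If wESC$_K$
holds for $\Alg$, the same conclusions hold for $(\Alg(\C),\exp_{\Alg}(\eps\R))$.
\end{uThm}

As noted in \cite{CZ}, SC$_K$ follows from \cite{BKW} when $\beta$ is generic in
$\R_{\exp}$, so the first statement is then unconditional.

Two things have to be checked: a lower bound for the predimension, and existential
closedness, which asks for green points on every rotund variety $V$. The second is the
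hard part. The proof in \cite{CZ}, which corrects and extends \cite{Zilber},
intersects the logarithm of $V\times\overline V$ with an affine space whose direction
depends on $\beta$. To control this intersection it develops a pregeometry for raising
to powers and proves its countable closure property from Ax's theorem \cite{Ax} or its
elliptic analogue. It then passes to an implicit function by o-minimality. Ax's
theorem is also among the tools of Zhang's work \cite{Zhang1,Zhang2} on related
expansions of the real field.

Our starting point is that the slope $\beta$ does not matter. It is enough to find a
tangent space $T$ of $V$ with $T+\eps\R^n=\C^n$. Since $T$ is a \emph{complex}
subspace, we may divide by $\eps$, and the condition becomes $T+\R^n=\C^n$. This
follows from a purely algebraic statement, the Zariski density of $V+\overline V$,
which is proved by a brief induction. No functional transcendence, o-minimality or real
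algebraic geometry is needed, and the two cases are treated together. The proof is
given in full, from the textbook facts in Subsection~\ref{ssec:tangent}. As in
\cite{CZ}, the axiomatisation of the theories and their $\omega$-stability are quoted
from \cite{Cay}.

Several of the steps have earlier sources. The predimension bound is the argument of
\cite{CZ}, slightly shortened, and the plan of meeting an open image with a dense
subgroup comes from \cite{Zilber,CZ}. Our proof of Lemma~\ref{lem:sum} on sums follows
the method used for abelian varieties by Prasad \cite{Prasad} and Debarre
\cite[Th\'eor\`eme~3.1]{Debarre}; see the account in \cite[Section~2]{DM}. For tori,
our Main Lemma amounts to the full-dimensional case of the formula of Draisma, Rau and
Yuen \cite{DRY} for the dimension of an amoeba. Their proof, which uses semialgebraic
geometry, contains a real form of Lemma~\ref{lem:curve}, a countability argument and an
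induction on quotients. Antolini, Dewar and Tanigawa \cite[Section~6]{ADT} express the
dimension of the amoeba of $V$ as that of the Hadamard product of $V$ and
$\overline V$. Rescaling a tangent space by $i$ explains why amoebas and coamoebas have
the same dimension \cite{NS}. What we add is the reduction of existential closedness to
this circle of ideas, and the resulting uniform proof.

Section~\ref{sec:theories} recalls the axioms and Section~\ref{sec:prelim} fixes the
conjectures and the geometric notation. The proof occupies Section~\ref{sec:models}.

\section{The theories}\label{sec:theories}

Throughout, $\Alg$ is the multiplicative group or a complex elliptic curve without
complex multiplication, so that its endomorphism ring is $\Z$. We write $A=\Alg(\C)$
additively in both cases. Fix a field of definition $k_0\subset\C$ of finite
transcendence degree; this finiteness is implicit in \cite{CZ} (see Lemma~5.3 there).
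Given a divisible subgroup $G$ of $A$, we view $(A,G)$ as a structure with a predicate
for $G$ and one for each subvariety of each $A^n$ defined over $k_0$. Subvarieties are
closed, and tuples are finite.

For $Y\subset A$, let $\spank(Y)$ be the group of points having a non-zero multiple in
the group generated by $Y$, and let $\ld(Y)$ be its rank. We write $\trd(Y)$ and
$\trd_{k_0}(Y)$ for the transcendence degrees, over $\Q$ and over $k_0$, of the affine
coordinates of the points of $Y$. The \emph{predimension} of a $\spank$-closed set $X$
of finite rank is
\[
\delta(X)=2\trd_{k_0}(X)-\ld(X\cap G).
\]
Such an $X$ is \emph{strong} if $\delta(Y)\geq\delta(X)$ for every $\spank$-closed
$Y\supset X$ of finite rank. A tuple $c$ is \emph{strong} if $\spank(c)$ is. In the
wording of \cite{CZ}, $c$ is then strong with respect to $(\delta_G)_c$.

\begin{Def}
Call an irreducible subvariety $V\subset A^n$ \emph{rotund} if $\dim MV\geq k/2$
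whenever $M$ is an integer $k\times n$ matrix of rank $k$. The structure $(A,G)$ has
the \emph{EC-property} if $V\cap G^n$ is Zariski dense in $V$ whenever $V\subset A^n$
is rotund of dimension $n/2$.
\end{Def}

A $\spank$-closed set $X_0$ of finite rank, with its induced structure, determines a
\emph{theory of green points} $T_{X_0}$, in the language with constants for $X_0$.

\begin{Fact}[\cite{Cay}; see also {\cite[Section~2]{CZ}}]\label{fact:axioms}
The theory $T_{X_0}$ is complete and $\omega$-stable. If $G$ is divisible, then
$(A,G)_{X_0}$ is a model of it exactly when $X_0$ is strong and $(A,G)$ has the
EC-property.
\end{Fact}

\section{Some preliminaries}\label{sec:prelim}

\subsection{Exponentiation and raising to powers}

Let $\exp\colon\C\to A$ be the exponential map and $\Lambda$ its kernel. In the
multiplicative case $\Lambda=2\pi i\Z$. In the elliptic case $\Lambda$ is a lattice,
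$\Alg$ is in Weierstrass form, and $\exp(x)=[\wp(x):\wp'(x):1]$ for $x\notin\Lambda$.

A bar always denotes complex conjugation. \emph{We assume from now on that
$\overline\Lambda=\Lambda$.} Conjugation of coordinates is then a group automorphism of
$A$, and $\overline{\exp x}=\exp\bar x$. It sends irreducible subvarieties of $A^n$ to
irreducible subvarieties of the same dimension and commutes with integer matrices. So
$\overline V$ is rotund whenever $V$ is.

The two Schanuel-type hypotheses, for $\C^*$ and for an elliptic curve respectively,
say that every tuple $x$ of complex numbers satisfies
\begin{align*}
\ld_K(x)+\trd(\exp x)-\ld_\Q(x)&\geq-\trd(K),\tag{SC$_K$}\\
\ld_K(x)+\trd(j(\Alg),\wp(x))-\ld_\Q(x/\Lambda)&\geq-\trd(K).\tag{wESC$_K$}
\end{align*}
For $K=\Q(\beta i)$ we have $\trd(K)\leq1$. Also, $j(\Alg)$ adds at most $1$ to a
transcendence degree, and $\Lambda$ has rank at most $2$. So either hypothesis gives
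\begin{equation}\label{eq:schanuel}
\trd(\exp x)\geq\ld_\Q(x)-\ld_K(x)-4 .
\end{equation}

\subsection{Tangent spaces}\label{ssec:tangent}

Using $\exp$ and translations, we identify every tangent space of $A^n$ with $\C^n$.
The tangent space $T_vV$ of a subvariety $V$ at a smooth point $v$ is thus a complex
subspace of $\C^n$, unchanged when $V$ and $v$ are translated together. The
differential of addition is addition, and that of an integer matrix $M$ is $M$. We
allow matrices with no rows, $A^0$ being a point.

We use the following standard facts. In the first three, $f\colon X\to Y$ is a dominant
morphism of irreducible complex varieties.
\begin{enumerate}[(F1)]
\item For all $x$ in a non-empty Zariski open subset of $X$, the points $x$ and $f(x)$
are smooth and $df$ maps $T_xX$ onto $T_{f(x)}Y$ \cite[III.10.5]{Hart}.
\item The image of $f$ contains a non-empty Zariski open subset of $Y$, and every
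non-empty fibre has dimension at least $\dim X-\dim Y$
\cite[Exercises II.3.19 and II.3.22]{Hart}.
\item A countable intersection of non-empty Zariski open subsets of $X$ is dense in the
Euclidean topology (Baire's theorem).
\item If $B\subset A^n$ is a connected algebraic subgroup of codimension $k$, then
$T_0B$ is the kernel in $\C^n$ of an integer $k\times n$ matrix of rank $k$
(\cite[Section~3.2]{BG}, \cite[Lemma~1]{Viada}).
\end{enumerate}

\section{Models on the complex numbers}\label{sec:models}

\subsection{The Models}

The following statement comprises Theorems 4.1 and 5.2 of \cite{CZ}.

\begin{Thm}\label{thm:main}
Let $\beta\in\R\setminus\{0\}$, $\eps=1+\beta i$ and $K=\Q(\beta i)$. Suppose that one
of the following holds.
\begin{itemize}
\item[(M)] $A=\C^*$, $Q\neq0$ is a divisible subgroup of $\R$ of finite rank, and
SC$_K$ is true.
\item[(E)] $\Alg$ is an elliptic curve without complex multiplication,
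$\overline\Lambda=\Lambda$, $\eps\R\cap\Lambda=\{0\}$, $Q=0$, and wESC$_K$ is true for
$\Alg$.
\end{itemize}
Put $G=\exp(\eps\R+Q)$. Then:
\begin{enumerate}
\item Each tuple $c\subset A$ extends to a strong tuple $c'$, which can be taken in $G$
if $c\subset G$.
\item $(A,G)$ has the EC-property. Consequently $(A,G)_{X_0}\models T_{X_0}$ whenever
$X_0=\spank(c)$ for a strong tuple $c\subset G$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{rem:dense}
The group $G$ is divisible, since $\eps\R+Q$ is. It is also dense in $A$ for the
Euclidean topology. Indeed, the image of $Q+\Lambda$ in $\C/\eps\R\cong\R$ contains a
copy of $Q$ in case (M) and of $\Lambda\cong\Z^2$ in case (E). This image is not
cyclic, so it is dense. Hence $\eps\R+Q+\Lambda$ is dense in $\C$.
\end{Rem}

Part (1) is Proposition~\ref{prop:strong}. Part (2) follows from
Proposition~\ref{prop:ec}, Remark~\ref{rem:dense} and Fact~\ref{fact:axioms}. Applying
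(1) to the empty tuple and then (2) gives the theorems of the introduction.

\subsection{The Predimension Inequality}

Here we work under the hypotheses of Theorem~\ref{thm:main}. Let $r$ be the rank of
$Q$.

\begin{Lemm}\label{lem:predim}
Every $\spank$-closed $X\subset A$ of finite rank satisfies
\[
\delta(X)\geq-4-r-2\trd(k_0).
\]
\end{Lemm}

\begin{proof}
Let $m$ be the rank of $X\cap\exp(\eps\R)$. As $G/\exp(\eps\R)$ is a quotient of $Q$,
we have $\ld(X\cap G)\leq m+r$. Choose $t\in\R^m$ such that $y=\exp(\eps t)$ is a
linearly independent tuple in $X$. Then $t$ is $\Q$-linearly independent.

Put $x=(\eps t,\bar\eps t)$, so that $\exp x=(y,\bar y)$. Since $\eps$ and $\bar\eps$
are $\R$-linearly independent, $\ld_\Q(x)=2m$. Since both lie in $K$,
$\ld_K(x)\leq m$. Now \eqref{eq:schanuel} gives
\[
2\trd(y)=\trd(y)+\trd(\bar y)\geq\trd(y,\bar y)\geq m-4 .
\]
The lemma follows, because $\trd_{k_0}(X)\geq\trd(y)-\trd(k_0)$.
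\end{proof}

\begin{Prop}\label{prop:strong}
Each tuple $c\subset A$ extends to a strong tuple $c'$, which can be taken in $G$ if
$c\subset G$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:predim}, some $X$ minimises $\delta$ among the $\spank$-closed sets
of finite rank containing $c$. Such an $X$ is strong, and we extend $c$ to a tuple $c'$
spanning it. If $c\subset G$, first replace $X$ by $\spank(X\cap G)$. This subset of
$X$ contains $c$ and has the same intersection with $G$, so it also minimises $\delta$,
and it is spanned by elements of $G$.
\end{proof}

\subsection{Existential Closedness}

No conjecture is used from here on. We prove a little more than is needed.

\begin{Prop}\label{prop:ec}
Let $\eps\in\C^*$, and let $G$ be a subgroup of $A$ containing $\exp(\eps\R)$ and dense
in the Euclidean topology. For every rotund $V\subset A^n$, the set $V\cap G^n$ is
dense in $V$ in the Euclidean topology. In particular it is Zariski dense in $V$.
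\end{Prop}

The proposition rests on the next lemma, which mentions neither $\eps$ nor $G$. It is
proved in Subsection~\ref{ssec:main}.

\begin{Lemm}[\textbf{Main Lemma}]\label{lem:main}
If $V\subset A^n$ is rotund, then every non-empty Euclidean open subset $U$ of $V$
contains a smooth point $v$ with $T_vV+\R^n=\C^n$.
\end{Lemm}

\begin{proof}[Proof of Proposition~\ref{prop:ec}]
Let $U\subset V$ be non-empty and Euclidean open. By (F3) we may shrink it to consist
of smooth points. Take $v\in U$ as in the Main Lemma. Since $\eps\,T_vV=T_vV$,
\[
T_vV+\eps\R^n=\eps\,(T_vV+\R^n)=\C^n .
\]
This says that the map of real manifolds
\[
U\times\R^n\to A^n,\qquad (u,t)\mapsto u+\exp(\eps t),
\]
is a submersion at $(v,0)$. Its image therefore has interior, and so contains a point
$g=u+\exp(\eps t)$ of $G^n$. Then $u=g-\exp(\eps t)$ lies in $U\cap G^n$.
\end{proof}

\subsection{Proof of the Main Lemma}\label{ssec:main}

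We begin with the classical construction of the group generated by a curve (compare
\cite[Proposition~2.2]{Borel}).

\begin{Lemm}\label{lem:curve}
Let $F\subset A^n$ be an irreducible curve, and let $L\subset\C^n$ be a complex
subspace containing $T_fF$ for every smooth point $f$ of $F$. Then $L\supset\ker M$ for
some integer $k\times n$ matrix $M$ of rank $k<n$.
\end{Lemm}

\begin{proof}
Let $B_m$ be the Zariski closure of the image of
\[
\sigma_m\colon F^{2m}\to A^n,\qquad
(a_1,b_1,\dots,a_m,b_m)\mapsto\sum_{j=1}^m(a_j-b_j).
\]
The $B_m$ are irreducible and increase with $m$, so they equal a fixed $B$ for large
$m$. For such $m$ we have $B-B\subset B_{2m}=B$. Thus $B$ is a connected algebraic
subgroup, and $\dim B>0$ because $B\supset F-F$. By (F1) applied to
$\sigma_m\colon F^{2m}\to B$, the space $T_0B$ is a sum of tangent lines of $F$ at
smooth points. So $T_0B\subset L$, and (F4) provides $M$.
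\end{proof}

\begin{Lemm}\label{lem:sum}
If $V,W\subset A^n$ are rotund, then $V+W$ is Zariski dense in $A^n$.
\end{Lemm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $S$ be the Zariski closure
of $V+W$. It is irreducible. Suppose that $\dim S<n$.

Let $M$ be an integer $k\times n$ matrix of rank $k<n$. The Zariski closures of $MV$
and $MW$ are rotund in $A^k$, so by induction $M\colon S\to A^k$ is dominant. There are
only countably many such matrices. By (F1)--(F3), we can therefore choose $z\in V+W$,
smooth on $S$, such that
\begin{equation}\label{eq:onto}
M(T_zS)=\C^k\quad\text{for all these $M$ simultaneously.}
\end{equation}

Rotundity gives $\dim V+\dim W\geq n>\dim S$. By (F2), the fibre over $z$ of the
addition map $V\times W\to S$ has positive dimension. This fibre is isomorphic to
$V\cap(z-W)$, which thus contains an irreducible curve $F$. For each $f\in F$, the
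translate $F+(z-f)$ lies in $V+W\subset S$ and passes through $z$. Hence
$T_fF\subset T_zS$ for all smooth points $f$ of $F$.

By Lemma~\ref{lem:curve}, $T_zS$ contains the kernel of one of the matrices $M$ above.
Together with \eqref{eq:onto} this forces $T_zS=\C^n$, contradicting $\dim S<n$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Let $\Delta$ be the unit ball of $\C^d$, where $d=\dim V$. Choose a holomorphic
$\varphi\colon\Delta\to\C^n$ such that $\exp\circ\,\varphi$ parametrises an open subset
of $U$ consisting of smooth points. The map $\psi(b)=\overline{\varphi(\bar b)}$ is
holomorphic, and $\exp\circ\,\psi$ parametrises the conjugate subset of $\overline V$.
The tangent spaces at the parametrised points are the column spaces of the Jacobian
matrices $\varphi'(a)$ and $\psi'(b)$.

By Lemma~\ref{lem:sum}, addition $V\times\overline V\to A^n$ is dominant. By (F1) and
(F3), the $n\times2d$ matrix $(\varphi'(a)\mid\psi'(b))$ has rank $n$ somewhere on
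$\Delta\times\Delta$. So one of its $n\times n$ minors is a non-zero holomorphic
function $J(a,b)$. The function $J(a,\bar a)$ is not identically zero either, since its
derivatives at $0$ with respect to $a$ and $\bar a$ give all the Taylor coefficients of
$J$.

Pick $a$ with $J(a,\bar a)\neq0$, and put $v=\exp\varphi(a)$ and $T=T_vV$. As
$\psi'(\bar a)=\overline{\varphi'(a)}$, we get $T+\overline T=\C^n$. Finally
$\overline T\subset T+\R^n$, because $\bar x=-x+(x+\bar x)$. Hence $T+\R^n=\C^n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Emerald points}

Proposition~\ref{prop:ec} does not require $G$ to be divisible. It therefore also
covers the groups $H=\exp(\eps\R+q\Z)\subset\C^*$ of \cite[Subsection~4.6]{CZ}, where
$\eps=1+\beta i$, $q\in\R$ and $\beta q/\pi$ is irrational. Indeed,
$2\pi i\equiv-2\pi/\beta$ modulo $\eps\R$, and $q\Z+(2\pi/\beta)\Z$ is dense in $\R$.
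So $H$ is dense in $\C^*$, and $H^n$ is dense in every rotund subvariety of
$(\C^*)^n$.

\begin{thebibliography}{BKW10}

\bibitem[ADT25]{ADT}
D.~Antolini, S.~Dewar and S.~Tanigawa, \emph{Dilworth truncations and Hadamard products
of linear spaces}, arXiv:2508.04798.

\bibitem[Ax71]{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971),
252--268.

\bibitem[BKW10]{BKW}
M.~Bays, J.~Kirby and A.~J. Wilkie, \emph{A Schanuel property for exponentially
transcendental powers}, Bull. Lond. Math. Soc. \textbf{42} (2010), 917--922.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University
Press, 2006.

\bibitem[Bor91]{Borel}
A.~Borel, \emph{Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem[Cay14]{Cay}
J.~D. Caycedo, \emph{Theories of green points}, arXiv:1401.0495.

\bibitem[CZ14]{CZ}
J.~D. Caycedo and B.~Zilber, \emph{Natural models of theories of green points},
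arXiv:1401.3326.

\bibitem[Deb95]{Debarre}
O.~Debarre, \emph{Th\'eor\`emes de connexit\'e et vari\'et\'es ab\'eliennes}, Amer. J.
Math. \textbf{117} (1995); arXiv:alg-geom/9309001.

\bibitem[DM25]{DM}
O.~Debarre and B.~Moonen, \emph{B\'ezout's theorem for abelian varieties},
arXiv:2509.14940.

\bibitem[DRY20]{DRY}
J.~Draisma, J.~Rau and C.~H. Yuen, \emph{The dimension of an amoeba}, Bull. Lond. Math.
Soc. \textbf{52} (2020); arXiv:1812.08149.

\bibitem[Har77]{Hart}
R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[NS18]{NS}
M.~Nisse and F.~Sottile, \emph{Describing amoebas}, arXiv:1805.00273.

\bibitem[Poi01]{Poizat}
B.~Poizat, \emph{L'\'egalit\'e au cube}, J. Symbolic Logic \textbf{66} (2001),
1647--1676.

\bibitem[Pra93]{Prasad}
D.~Prasad, \emph{B\'ezout's theorem for simple abelian varieties}, Expo. Math.
\textbf{11} (1993).

\bibitem[Via03]{Viada}
E.~Viada, \emph{The intersection of a curve with algebraic subgroups in a product of
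elliptic curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 47--75.

\bibitem[Zha25]{Zhang1}
Y.~Zhang, \emph{Green points in the reals}, arXiv:2501.01176.

\bibitem[Zha26]{Zhang2}
Y.~Zhang, \emph{Raising to powers on the unit circle}, arXiv:2608.08655.

\bibitem[Zil04]{Zilber}
B.~Zilber, \emph{Bi-coloured fields on the complex numbers}, J. Symbolic Logic
\textbf{69} (2004), 1171--1186.

\end{thebibliography}

\end{document}
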